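\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Hamilton Decompositions of Cayley Graphs\\ on Infinite Nilpotent Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamilton decomposition of an infinite graph is a partition of its edges into spanning two-way-infinite paths. Bryant, Herke, Maenhaut and Webb showed that parity prevents many connected Cayley graphs on $\Z$ from having one. We prove that $\Z$ is the only countable torsion-free nilpotent group for which there is any obstruction: on every other infinite group of this kind, every connected Cayley graph has a Hamilton decomposition. This follows from a more general result, which contains the theorem of Erde, Lehner and Pitz on one-ended abelian groups. Their method depends on the $4$-cycles formed by commuting generators, whereas the graphs treated here can have arbitrarily large girth.
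\end{abstract}

\section{Introduction and Notation}

It is an old conjecture that every connected Cayley graph on a finite group of order at least $3$ has a Hamilton cycle, see \cite{WiGa}. This is easy for abelian groups, but for nilpotent groups only special cases are in the literature, such as groups of prime-power order \cite{Wi86} and groups with cyclic commutator subgroup \cite{GM}.

It is much more demanding to ask for a partition of all the edges into Hamilton cycles. Alspach \cite{A} asked whether such a partition exists in every connected Cayley graph of even valency on a finite abelian group. The answer is yes for valency $4$ \cite{BFM}. Some hypothesis on the group is needed, since Bryant and Dean \cite{BD} found counterexamples on non-abelian groups.

In a countably infinite graph, a \emph{Hamilton path} will always mean a connected $2$-valent spanning subgraph, also known as a spanning double ray. The graph is \emph{Hamilton-decomposable} if its edges can be partitioned into Hamilton paths. Nash-Williams \cite{NW} found a Hamilton path in every connected Cayley graph on a countably infinite abelian group, and Hamilton paths have since been found for some two-ended non-abelian groups, see \cite{MS}.

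The study of Alspach's question for infinite graphs of finite valency was begun by Bryant, Herke, Maenhaut and Webb \cite{BHMW}. They found a parity obstruction for Cayley graphs on $\Z$, and showed that it is the only obstruction for connected graphs of valency $4$ and for several other families. Erde and Lehner \cite{EL} dealt with valency $4$ on all infinite abelian groups. The closest result to ours is due to Erde, Lehner and Pitz \cite{ELP}: a connected Cayley graph of finite valency on an abelian group of rank at least $2$ is Hamilton-decomposable if every generator has infinite order.

In this paper we pass from abelian groups to nilpotent groups of arbitrary class. We prove that \emph{every connected Cayley graph on a countable non-cyclic torsion-free nilpotent group is Hamilton-decomposable}, see Theorem \ref{thm:tf}. There is no condition on the valency or on the generators. Examples include the discrete Heisenberg group, the groups of $n\times n$ unitriangular integer matrices with $n\geq3$, and the non-cyclic free nilpotent groups of finite rank. We deduce this from Theorem \ref{thm:main}, which allows some torsion in the group and contains the result of \cite{ELP}. We do not address Alspach's question for finite groups, or the question in \cite{BHMW} of whether parity is the only obstruction on $\Z$.

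The overall plan is taken from \cite{ELP}. We colour each edge by its generator, make a sequence of finite changes that join up the components of each colour, and pass to the limit. In \cite{ELP}, as in the finite case \cite{Liu}, a change exchanges two colours around a $4$-cycle. Our graphs need not have any short cycles: because free groups are residually nilpotent, the girth of the standard Cayley graph on a free nilpotent group tends to infinity with the class.

Section \ref{sec:groups} contains the group theory and the statements of the theorems. In Section \ref{sec:poly} we give a recursion on the nilpotency class which produces closed polygons. Those with sides of length $1$ replace the $4$-cycles, and those with long sides serve as routes between paths that diverge from each other. The changes may create unwanted finite cycles, and in Section \ref{sec:repair} we show how to remove them. The proof is completed in Section \ref{sec:join}.

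We use the following notation. A group $\G$ has identity $e$ and commutator subgroup $\G'$. For an inverse-closed set $S\subseteq\G-\{e\}$, the graph $\Cay(\G,S)$ has vertex set $\G$ and edges $\{g,gs\}$ for $g\in\G$ and $s\in S$. We call $\{g,gs\}$ an \emph{$s$-edge}; it is also an $s^{-1}$-edge. A \emph{translate} is an image under left multiplication. The path with successive vertices $v_1,\ldots,v_t$ is written $[v_1,\ldots,v_t]$.

If $s\in S$ has infinite order, then each coset $g\gen{s}$, with its $s$-edges, is a two-way-infinite path, which we call an \emph{$s$-line}. On it, \emph{direction $1$} is right multiplication by $s$ and \emph{direction $-1$} is right multiplication by $s^{-1}$. Two distinct $s$-lines are \emph{adjacent} if some edge joins them.

\section{Suitable Groups and Infinite Valency\label{sec:groups}}

Two elements $x$ and $y$ of a group are \emph{independent} if $x^m=y^n$ only when $m=n=0$. In particular, independent elements have infinite order.

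\begin{definition}
A countable nilpotent group is \textbf{suitable} if its commutator subgroup is torsion-free and it contains two independent elements.
\end{definition}

Every countable abelian group of rank at least $2$ is suitable. The following is our main result.

\begin{theorem}\label{thm:main}
If $\G$ is suitable and $S$ is an inverse-closed generating set whose elements have infinite order, then $\Cay(\G,S)$ is Hamilton-decomposable.
\end{theorem}

We use three standard facts about a finitely generated nilpotent group $H$, see \cite{KM,LR}.
\begin{itemize}
\item The elements of finite order form a finite normal subgroup $T$. In $H/T$, if $g^n=h^n$ and $n\neq0$, then $g=h$.
\item If $K\leq H$ and $KH'$ has finite index in $H$, then so does $K$.
\item If $H$ is non-abelian and $y\in H$, then $\gen{y,H'}$ has smaller class than $H$.
\end{itemize}

\begin{lemma}\label{lem:group}
Let $x$ and $y$ be elements of a nilpotent group with torsion-free commutator subgroup, and let $H=\gen{x,y}$.
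\begin{itemize}
\item[(i)] If $x^m$ and $y^n$ commute for some non-zero $m$ and $n$, then $x$ and $y$ commute.
\item[(ii)] If $x$ and $y$ do not commute, then they are independent, and the cosets $x^iy\gen{x}$, $i\in\Z$, are distinct.
\item[(iii)] If $x$ and $y$ are independent, then $H/H'\cong\Z^2$, with $x\mapsto(1,0)$ and $y\mapsto(0,1)$. We call the entries of the image of $h\in H$ its \emph{coordinates}.
\item[(iv)] If $x$ and $y$ do not commute, then every $h\in H$ that commutes with $x$ has second coordinate $0$.
\item[(v)] If $x$ and $y$ do not commute and $m\neq0$, then $y$ and $x^myx^{-m}$ are independent, and they generate a group of smaller class than $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In $H/T$ we have $(y^{-n}xy^n)^m=x^m$, so $x$ commutes with $y^n$ there. By the same argument $x$ commutes with $y$ there. Hence their commutator lies in $T\cap H'=\{e\}$.

(ii) If $x^m=y^n$ with, say, $m\neq0$, then $x^m$ commutes with $y$, contrary to (i). If two of the cosets coincide, then $y^{-1}x^my=x^n$ for some $m\neq0$ and some $n$. Starting from $x^{m^j}$ and taking the commutator with $y$ a total of $j$ times gives $x^{(n-m)^j}$. This is trivial for large $j$, so $n=m$, again contrary to (i).

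(iii) If $H/H'$ has rank at most $1$, then $\gen{x}H'$ or $\gen{y}H'$ has finite index in $H$. Then so does $\gen{x}$ or $\gen{y}$, contrary to independence. An abelian group of rank $2$ with two generators is free on them.

(iv) Otherwise, by (iii), the abelian group $\gen{x,h}$ has finite index in $H$. It then contains a non-trivial power of $y$, contrary to (i).

(v) By (i), $y$ and $x^{-m}$ do not commute. So (ii) shows that $y$ has infinite order and that $x^my^ix^{-m}\notin\gen{y}$ for $i\neq0$. Both elements lie in $\gen{y,H'}$.
\end{proof}

A subset of a group is \emph{thin} if it is a finite union of left cosets of cyclic subgroups. Finite sets are thin. Thinness is preserved by inversion and by multiplication on either side by a finite set.

\begin{lemma}\label{lem:thin}
Let $x$ and $y$ be independent elements of a suitable group, and let $\Theta$ be thin. For all but finitely many $m\in\Z$, the sets $x^m\gen{y}$ and $\gen{y}x^m$ have finite intersection with $\Theta$. If $x$ and $y$ do not commute, the same holds for $x^m\gen{y}x^{-m}$.
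\end{lemma}

\begin{proof}
We may assume $\Theta=g\gen{w}$. If some $x^m\gen{y}$ contains two elements of $\Theta$, then a non-trivial power of $w$ lies in $\gen{y}$. In that case $\Theta$ meets only finitely many left cosets of $\gen{y}$, while the cosets $x^m\gen{y}$ are distinct. Taking inverses deals with $\gen{y}x^m$.

If $x^m\gen{y}x^{-m}$ contains two elements of $\Theta$, then it contains a power of $w$ of infinite order. When $x$ and $y$ do not commute, Lemma \ref{lem:group}(v) shows that this happens for at most one $m$.
\end{proof}

The torsion-free case of Theorem \ref{thm:main} misses only the subgroups of $\mathbb{Q}$. For the non-cyclic ones the valency is infinite, and we can argue as in \cite{BHMW} from the next two results.

\begin{theorem}\textup{\cite{NW}}\label{thm:NW}
A connected Cayley graph on a countably infinite abelian group has a Hamilton path.
\end{theorem}

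\begin{theorem}\textup{\cite{Wi90}}\label{thm:Wi}
A countable vertex-transitive graph of infinite valency is Hamilton-decomposable if it has a Hamilton path.
\end{theorem}

\begin{theorem}\label{thm:tf}
Every connected Cayley graph on a countable non-cyclic torsion-free nilpotent group is Hamilton-decomposable.
\end{theorem}

\begin{proof}
If the group has two independent elements, then Theorem \ref{thm:main} applies. Otherwise it is abelian by Lemma \ref{lem:group}(ii), and it has rank $1$. Being torsion-free and non-cyclic, it is not finitely generated. So the valency is infinite, and Theorems \ref{thm:NW} and \ref{thm:Wi} apply.
\end{proof}

It remains to prove Theorem \ref{thm:main}. From here to the end of the proof of Lemma \ref{lem:join}, $\G$ and $S$ are as in that theorem and $S$ is finite. We write $|S|=2k$ and $N=2^{c+1}$, where $c\geq1$ is the class of $\G$.

\section{Polygons and Switches\label{sec:poly}}

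Let $x$ and $y$ be independent elements of $\G$, not necessarily in $S$. An \emph{$(x,y)$-polygon} is a cyclic sequence of an even number, at least four, of distinct elements of $\gen{x,y}$, called \emph{corners}, with the following properties.
\begin{itemize}
\item The pairs of adjacent corners are alternately of the form $\{g,gx^i\}$ and $\{g,gy^j\}$. We call these pairs \emph{$x$-sides} and \emph{$y$-sides}.
\item No two $x$-sides lie in the same left coset of $\gen{x}$, and no two $y$-sides lie in the same left coset of $\gen{y}$.
\end{itemize}
It is a \emph{unit} polygon if all the exponents $i$ and $j$ are $\pm1$. A corner $g$ with neighbours $gx^i$ and $gy^j$ has \emph{type} $(\alpha,\beta)$, where $\alpha,\beta\in\{\pm1\}$ are the signs of $i$ and $j$. The polygon is \emph{folded} if the two corners of each $y$-side have the same value of $\alpha$. By choosing an $x$-side on which the second coordinate is greatest, we see that
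\begin{equation}\label{eq:top}
\text{every polygon has an $x$-side whose corners have types $(1,-1)$ and $(-1,-1)$.}
\end{equation}

If $x$ and $y$ commute, then the rectangle $(e,x^m,x^my^n,y^n)$ is a folded polygon for all non-zero $m$ and $n$.

Suppose that they do not commute. Let $m\neq0$, let $y'=x^myx^{-m}$, and let $P$ be a $(y,y')$-polygon. We define the \emph{double} of $P$ to have corners $g$ and $gx^m$ for each corner $g$ of $P$, and the following sides:
\begin{align*}
&\{g,gx^m\} &&\text{for each corner $g$ of $P$},\\
&\{g,h\} &&\text{for each $y$-side $\{g,h\}$ of $P$},\\
&\{gx^m,hx^m\} &&\text{for each $y'$-side $\{g,h\}$ of $P$}.
\end{align*}
Since $g(y')^nx^m=gx^my^n$, the sides of the third kind are $y$-sides. The corners of $P$ have first coordinate $0$ in $\gen{x,y}$, so they lie in distinct cosets of $\gen{x}$. The $y$-sides of the second and third kinds have first coordinates $0$ and $m$ respectively. Two of the same kind lie in distinct cosets of $\gen{y}$, because $P$ is a polygon and $gx^m\gen{y}=g\gen{y'}x^m$. Thus the double is a folded $(x,y)$-polygon. It is a unit polygon if $P$ is and $m=1$.

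For example, let $x$ and $y$ be the usual generators of the Heisenberg group. Then $y$ commutes with $xyx^{-1}$, and doubling the resulting rectangle gives the octagon with steps $y,x,y,x^{-1},y^{-1},x,y^{-1},x^{-1}$.

The next two lemmas are proved by induction on the class $d$ of $\gen{x,y}$, using Lemma \ref{lem:group}(v). Each proof doubles a rectangle at most $d-1$ times, so the number of corners is at most $2^{d+1}\leq N$.

\begin{lemma}\label{lem:unit}
If $x$ and $y$ are independent, then there is a unit $(x,y)$-polygon with at most $N$ corners on which the sum of the coordinates is greatest at exactly one corner.
\end{lemma}

\begin{proof}
If $x$ and $y$ commute, take $(e,x,xy,y)$. Otherwise let $P$ be such a polygon for $(y,xyx^{-1})$, with its maximum at $g$. The coordinate sum of $\gen{x,y}$ restricts to that of $\gen{y,xyx^{-1}}$. So the double of $P$ has its maximum only at $gx$.
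\end{proof}

\begin{lemma}\label{lem:large}
Let $x$ and $y$ be independent, let $F\subseteq\G$ be finite, and let $\Theta\subseteq\G$ be thin. There is a folded $(x,y)$-polygon with at most $N$ corners such that, for any distinct corners $g$ and $h$, we have $g^{-1}h\notin F$, and also $g^{-1}h\notin\Theta$ unless $g$ and $h$ are adjacent.
\end{lemma}

\begin{proof}
We may assume that $F$ and $\Theta$ are inverse-closed and that $F\subseteq\Theta$. Choose $m\neq0$ so that $x^m\notin F$ and the conclusions of Lemma \ref{lem:thin} hold for both $m$ and $-m$. Then for all $n$ outside some finite set $I\subseteq\Z$, we have
\[
y^n\notin F,\qquad x^{\pm m}y^n\notin\Theta,\qquad y^nx^{\pm m}\notin\Theta,
\]
and also $x^my^nx^{-m},\,x^{-m}y^nx^m\notin\Theta$ if $x$ and $y$ do not commute. If they commute, take the rectangle $(e,x^m,x^my^n,y^n)$ for a non-zero $n\notin I$.

Otherwise let $y'=x^myx^{-m}$. Apply the induction hypothesis to $(y,y')$ with the sets
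\[
F'=\{y^n,(y')^n\mid n\in I\}\qquad\text{and}\qquad\Theta'=\{e,x^m\}\,\Theta\,\{e,x^{-m}\}
\]
to obtain a polygon $P$. We check that its double is as required. The $x$-sides satisfy the condition because $x^m\notin F$. For distinct corners $g$ and $h$ of $P$, the quotients to be considered are the four elements of
\[
\{e,x^{-m}\}\,g^{-1}h\,\{e,x^m\}.
\]
If $g$ and $h$ are not adjacent, then these avoid $\Theta$ because $g^{-1}h\notin\Theta'$. If they are adjacent, then $g^{-1}h$ is $y^n$ or $(y')^n$ with $n\notin I$, and the four elements are respectively
\[
y^n,\ x^{-m}y^n,\ y^nx^m,\ x^{-m}y^nx^m\qquad\text{or}\qquad y^n,\ x^my^n,\ y^nx^{-m},\ x^my^nx^{-m}.
\]
In each list the first element belongs to a side of the double and avoids $F$, and the other three avoid $\Theta$.
\end{proof}

A \emph{switch} is a cycle in $\Cay(\G,S)$ of one of the following two kinds, where $a,s\in S$:
\begin{itemize}
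\item a translate of a unit $(a,s)$-polygon with at most $N$ corners;
\item a \emph{square} $(g,ga,gas,gs)$, where $a$ and $s$ commute and $s\notin\gen{a}$.
\end{itemize}
Its edges are alternately $a$-edges and $s$-edges. No two of them lie on the same line, except for the two $s$-edges of a square with $a\in\gen{s}$.

\begin{lemma}\label{lem:switch}
Suppose $a,s\in S$ do not commute, and let $\alpha,\beta\in\{\pm1\}$. There is a unit $(a,s)$-polygon $R_s(\alpha,\beta)$, with at most $N$ corners, that contains the path $[a^\alpha,e,s,sa^\beta]$. If $\alpha=\beta$, it can be chosen so that it is folded and no corner other than $e$ and $a^\alpha$ commutes with $a$.
\end{lemma}

\begin{proof}
Replacing $a$ by $a^\alpha$, we may assume $\alpha=1$.

Suppose $\beta=1$, and put $y=s^{-1}$. Take the $(y,aya^{-1})$-polygon given by Lemma \ref{lem:unit}, translated so that its maximum is at $e$. Its $y$-side at $e$ must be $\{e,y^{-1}\}=\{e,s\}$. So its double contains $[a,e,s,sa]$. Every corner of the double other than $e$ and $a$ has negative second coordinate in $\gen{a,y}$, and Lemma \ref{lem:group}(iv) applies.

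Suppose $\beta=-1$. Take the $(a,sas^{-1})$-polygon given by Lemma \ref{lem:unit}. By (\ref{eq:top}) we can translate it so that $e$ is a corner of type $(1,-1)$. Its double, with $x=s$ and $y=a$, contains $[a,e,s,sa^{-1}]$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $a\in S$ be non-central and let $Y\subseteq\G$ be finite. Among any $2N|Y|+1$ edges of an $a$-line, there is one that belongs to a switch $Q$ whose other edges all lie on lines disjoint from $Y$. Moreover, $Q$ is disjoint from $Y$, and it is a translate of a folded unit $(a,s)$-polygon for some $s\in S$ that does not commute with $a$.
\end{lemma}

\begin{proof}
Choose $s\in S$ not commuting with $a$, and let $R=R_s(1,1)$. The edge $\{ga^i,ga^{i+1}\}$ belongs to the switch $ga^iR$. Let $h$ be a corner of $R$. As $i$ varies, the lines $ga^ih\gen{s}$ are distinct by Lemma \ref{lem:group}(iii). If $h\notin\{e,a\}$, then the lines $ga^ih\gen{a}$ are distinct by Lemma \ref{lem:group}(ii). Hence at most $2N|Y|$ values of $i$ make one of these lines meet $Y$. Any other value gives the required switch. It is disjoint from $Y$ because each of its vertices is on one of its $s$-edges.
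\end{proof}

\section{Removing Finite Cycles\label{sec:repair}}

We use the elements of $S$ as colours, regarding $s$ and $s^{-1}$ as the same colour. The \emph{standard} colour of an $s$-edge is $s$. A \emph{colouring} is an assignment of colours to the edges in which each colour class is a $2$-valent spanning subgraph and all but finitely many edges have their standard colour. An \emph{$s$-component} is a component of the class of colour $s$. The colouring is \emph{acyclic} if it has no finite monochromatic cycle. The standard colouring is acyclic, since its components are the lines.

A \emph{support} of a colouring is any finite set $Y$ that contains both vertices of every edge whose colour is not standard. An $s$-line disjoint from $Y$ is then an $s$-component. A switch $Q$ disjoint from $Y$ can be \emph{applied} by exchanging the two colours on its edges. This gives a colouring with support $Y\cup V(Q)$, and it changes no edge incident with $Y$. We will use the following observation.
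\begin{itemize}
\item[$(*)$] Suppose the edges of $Q$ lie in distinct components, at most one of which is finite. Then applying $Q$ creates no finite cycle, and the vertices of the finite component, if there is one, end up in a single infinite component of the same colour.
\end{itemize}
Indeed, deleting the edges of $Q$ from these components leaves one-way-infinite paths and at most one finite path, and each recoloured edge joins pieces of two different components.

A set of switches is \emph{$\ell$-spaced from $Y$} if its members are at distance greater than $\ell$ from $Y$ and from each other. The next lemma says that a bounded number of well-spaced switches can be applied without regard to the cycles they create.

\begin{lemma}\label{lem:repair}
For every positive integer $q$ there is an integer $\ell$ with the following property. Let $\gamma$ be an acyclic colouring with support $Y$. Let $\gamma'$ be obtained from it by applying a set of switches that is $\ell$-spaced from $Y$, where $Y$ and the switches have at most $q$ vertices altogether. Then there is an acyclic colouring that agrees with $\gamma$ on the edges incident with $Y$, and in which, for each $s\in S$, any two vertices of $Y$ that share an $s$-component of $\gamma'$ still share an $s$-component.
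\end{lemma}

\begin{proof}
Let $q^*=q+kqN$, $M=2Nq^*+1$ and $\ell=q^*(M+2)$.

Applying a single switch to the standard colouring creates no finite cycle. This follows from $(*)$, except in colour $s$ for a square with $a=s^j$. There the edges $\{g,gs\}$ and $\{gs^j,gs^{j+1}\}$ are replaced by $\{g,gs^j\}$ and $\{gs,gs^{j+1}\}$, which merely reverses a segment of the line.

A cycle of length at most $\ell$ meets at most one of $Y$ and the switches. If it were monochromatic in $\gamma'$, it would be monochromatic in $\gamma$, or in the standard colouring with one switch applied. So all finite monochromatic cycles of $\gamma'$ have length greater than $\ell$. Each meets $Y$ or a switch, so there are at most $kq$ of them.

We now apply further switches one at a time, adding the vertices of each to the support. Each step will reduce the number of finite cycles by one, create no cycle of length at most $\ell$, and separate no two vertices of $Y$ in any colour. The current support $Y^*$ therefore always has at most $q^*$ vertices.

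Let $Z$ be a finite cycle, of colour $a$ say. Deleting $Y^*$ from $Z$ leaves at most $q^*$ paths, whose edges have their standard colour. One of them contains a path $[g,ga,\ldots,ga^M]$.

\medskip\noindent\textbf{Case 1:} $a$ is not central. Apply the switch given by Lemma \ref{lem:free} for $Y^*$ and the $M$ edges of this path. By $(*)$, the cycle $Z$ is absorbed into an infinite component and no cycle is created. The other components affected are lines disjoint from $Y^*$.

\medskip\noindent\textbf{Case 2:} $a$ is central. Some $s\in S$ is independent of $a$. Otherwise the nilpotent group $\G/\gen{a}$ would be generated by finitely many elements of finite order, so it would be finite, and $\G$ would have no two independent elements.

The lines $ga^i\gen{s}$ are distinct. So we can choose $h=ga^i$, with $0\leq i<M$, such that $h\gen{s}$ and $ha\gen{s}$ are both disjoint from $Y^*$. Let $j$ be the greatest integer for which $\{hs^j,has^j\}$ is an edge of $Z$. The edge $\{hs^{j+1},has^{j+1}\}$ has colour $a$ and lies in another $a$-component. Applying the square through these two edges merges $Z$ and that component into one. In colour $s$, it turns two lines disjoint from $Y^*$ into two infinite components.
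\end{proof}

\section{Joining Components\label{sec:join}}

In this section we fix $a\in S$ and show that any two vertices can be brought into one $a$-component. When $a$ is not central, we pass from one component to the other through a sequence of unused $a$-lines. The first lemma supplies the sequence and the second joins consecutive lines.

\begin{lemma}\label{lem:route}
Let $a$ be non-central and let $\mathcal F$ be a finite set of $a$-lines. Any two distinct $a$-lines are the first and last terms of a sequence of distinct $a$-lines in which consecutive terms are adjacent and no intermediate term is in $\mathcal F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:group}(i), the centraliser $C$ of $a$ has infinite index, and therefore so does $C\G'$. Hence there is a non-zero homomorphism $\phi:\G\to\Z$ that vanishes on $C$. It is constant on each $a$-line, and we call its value the \emph{height}.

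Choose $b\in S$ with $\phi(b)>0$. Since $b\notin C$, each line $g\gen{a}$ is adjacent to infinitely many higher lines $ga^ib\gen{a}$, by Lemma \ref{lem:group}(ii). So from each of the two given lines we can climb arbitrarily high through lines not in $\mathcal F$.

Let $z\neq e$ lie in the last non-trivial term of the lower central series. Then $z$ is central, and it has infinite order because it lies in $\G'$. Let $P$ be a path from $e$ to $z$. Climb from the two given lines to vertices $g$ and $g'$ so high that $gP$ and $g'P$ lie above every line of $\mathcal F$. Since $\phi(z)=0$, the paths $gz^iP$ and $g'z^iP$ do so too. Thus, for every $n$, there are walks from $g$ to $z^ng$ and from $g'$ to $z^ng'$ that avoid the lines of $\mathcal F$.

Let $W$ be any path from $g$ to $g'$. By Lemma \ref{lem:group}(i), no non-trivial power of $a$ is central, so each $a$-line meets each coset of $\gen{z}$ at most once. Hence $z^nW$ avoids the lines of $\mathcal F$ for large $n$. List the lines visited by these climbs and walks, and take a shortest sequence of adjacent lines among them that joins the two given lines.
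\end{proof}

Let $L=g\gen{a}$ be an $a$-line and let $\eps\in\{\pm1\}$. In a given colouring, a vertex \emph{reaches} the pair $(L,\eps)$ if its $a$-component contains $ga^{\eps n}$ for all large $n$. In an acyclic colouring every vertex reaches two such pairs.

\begin{lemma}\label{lem:link}
Let $L$ and $L'$ be distinct $a$-lines joined by an $s$-edge, and let $\eps\in\{\pm1\}$. Put $\eps'=\eps$ if $a$ and $s$ commute, and $\eps'=-\eps$ otherwise. For any colouring with support $Y$ and any $\ell\geq1$, there is a set of at most $N$ switches, $\ell$-spaced from $Y$, such that after they are applied:
\begin{itemize}
\item[(i)] each vertex of $Y$ that previously reached $(L,\eps)$ shares an $a$-component with each vertex of $Y$ that previously reached $(L',\eps')$; and
\item[(ii)] each vertex of $Y$ still reaches every other pair that it previously reached.
\end{itemize}
\end{lemma}

\begin{proof}
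It suffices to find at most $N$ switches, $\ell$-spaced from $Y$, with the following two properties.
\begin{itemize}
\item[(a)] Each of $L$ and $L'$ contains exactly one edge of the switches. This edge lies beyond all vertices of $Y$ on the line, in direction $\eps$ and $\eps'$ respectively. Every other $a$-line that meets a switch is disjoint from $Y$.
\item[(b)] Write these two edges as $\{p,pa^{\eps}\}$ and $\{p',p'a^{\eps'}\}$. After the switches are applied, $p$ and $p'$ are joined by a path of colour $a$.
\end{itemize}
Indeed, by (a), the $a$-components meeting $Y$ lose only the tails of $L$ and $L'$ beyond $p$ and $p'$, and these contain no vertex of $Y$. This gives (ii), and (b) then gives (i).

By translating, and inverting $a$ or $s$ if necessary, we may assume that $L=\gen{a}$, $L'=s\gen{a}$ and $\eps=1$. If $a$ and $s$ commute, take the square $(a^n,a^{n+1},a^{n+1}s,a^ns)$ for large $n$. So suppose that they do not, and let $a'=sas^{-1}$. By Lemma \ref{lem:group}(v), $a$ and $a'$ are independent.

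\medskip\noindent\textbf{The polygon.} By Lemmas \ref{lem:switch} and \ref{lem:group}(ii), there is an $n_0$ such that the following hold for all $n\geq n_0$:
\begin{itemize}
\item $a^n$ lies beyond $Y$ on $L$ in direction $1$, and every $a$-line other than $L$ that meets $a^nR_s(1,1)$ is disjoint from $Y$;
\item $sa^{-n}$ lies beyond $Y$ on $L'$ in direction $-1$, and every $a$-line other than $L'$ that meets $sa^{-n}R_{s^{-1}}(-1,-1)$ is disjoint from $Y$.
\end{itemize}
Let $B$ be the ball of radius $N$ about $e$. Let $F$ consist of the vertices within distance $\ell+2N$ of $Y\cup\{e\}$, together with $a^n$ and $(a')^n$ for $|n|<n_0$. Let
\[
\Theta=(Y\cup B)\gen{a}B,
\]
and let $P$ be the folded $(a,a')$-polygon given by Lemma \ref{lem:large} for $F$ and $\Theta$.

By (\ref{eq:top}), we may translate $P$ so that $e$ is a corner of type $(1,-1)$ whose neighbour $g_+=a^i$ has type $(-1,-1)$. Its other neighbour $g_-=(a')^{-j}$ has type $(1,1)$, because $P$ is folded. Here $i,j\geq n_0$, by the choice of $F$.

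To each $a$-side $\{g,h\}$ of $P$ associate the segment of an $a$-line from $g$ to $h$. To each $a'$-side $\{g,h\}$ associate the segment of an $a$-line from $gs$ to $hs$. These segments lie on distinct lines, since they correspond to the $a$-sides of the double of $P$. The lines associated with the two sides at $e$ are $L$ and $L'$. At a corner $g$ of type $(\alpha,\beta)$, the two segments leave $g$ in direction $\alpha$ and $gs$ in direction $\beta$.

\medskip\noindent\textbf{The switches.} For each corner $g\notin\{e,g_-\}$, of type $(\alpha,\beta)$, let $Q_g=gR_s(-\alpha,-\beta)$. Also let
\[
Q_{g_-}=g_-sR_{s^{-1}}(-1,-1)=sa^{-j}R_{s^{-1}}(-1,-1).
\]
For every corner $g\neq e$, of type $(\alpha,\beta)$, the switch $Q_g$ lies in $gB$ and contains the path
\begin{equation}\label{eq:corner}
[\,ga^{-\alpha},\ g,\ gs,\ gsa^{-\beta}\,].
\end{equation}
By the choice of $F$, these switches are $\ell$-spaced from $Y$.

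If $f$ and $g$ are distinct non-adjacent corners, then no $a$-line meets both $fB$ and $gB$, since $f^{-1}g\notin B\gen{a}B$. The line associated with a side $\{g,h\}$ meets both $gB$ and $hB$. Every other corner is non-adjacent to at least one of $g$ and $h$, as $P$ has at least four corners. So this line meets no switch other than those at $g$ and $h$. It contains just one edge of each of these, and by (\ref{eq:corner}) that edge lies immediately outside the associated segment. In particular, the only switch edges on $L$ and $L'$ are $\{a^i,a^{i+1}\}$ and $\{sa^{-j},sa^{-j-1}\}$.

If $g\notin\{e,g_+,g_-\}$, then $g\notin Y\gen{a}B$, so every $a$-line meeting $Q_g$ is disjoint from $Y$. For $Q_{g_+}$ and $Q_{g_-}$ the same holds, apart from $L$ and $L'$, by the choice of $n_0$. This proves (a).

It follows that the segments associated with the sides not containing $e$ lie on lines disjoint from $Y$ and contain no switch edge. They therefore have colour $a$ after the switches are applied. So do the edges $\{g,gs\}$ for the corners $g\neq e$. Together they form a path from $g_+=a^i$ to $g_-s=sa^{-j}$, which proves (b).
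\end{proof}

\begin{lemma}\label{lem:join}
Let $\gamma$ be an acyclic colouring with support $Y$, let $a\in S$, and let $u,v\in Y$. There is an acyclic colouring that agrees with $\gamma$ on the edges incident with $Y$, and in which $u$ and $v$ share an $a$-component.
\end{lemma}

\begin{proof}
We may assume that $u$ and $v$ lie in different $a$-components, and we are free to enlarge $Y$. By Lemma \ref{lem:repair}, it suffices to join $u$ to $v$, for every $\ell$, by applying an $\ell$-spaced set of switches whose size is bounded independently of $\ell$.

\medskip\noindent\textbf{Case 1:} $a$ is not central. Let $u$ reach $(L_0,\eps_0)$ and let $v$ reach $(K,\delta)$. These pairs are different, and both lines meet $Y$.

By Lemma \ref{lem:free}, there is a switch $Q$ with an edge $\{p,pa^{\eps_0}\}$ on $L_0$, beyond $Y$ in direction $\eps_0$, whose other edges lie on lines disjoint from $Y$. Let $w_1$ be the other neighbour of $p$ in $Q$, and let $L_1=w_1\gen{a}$. The edge $\{p,w_1\}$ belongs to a generator that does not commute with $a$. Since $Q$ is folded, it contains the edge $\{w_1,w_1a^{\eps_0}\}$. We do not apply $Q$ yet.

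As $L_1$ is disjoint from $Y$, we have $L_1\neq K$. By Lemma \ref{lem:route}, there are distinct lines $L_1,L_2,\ldots,L_r=K$, consecutive ones adjacent, such that $L_2,\ldots,L_{r-1}$ are disjoint from $Y\cup V(Q)$. Choose $w_i\in L_i$ for $1<i<r$, and let
\[
Y^*=Y\cup V(Q)\cup\{w_2,\ldots,w_{r-1}\}.
\]
In $\gamma$, each $w_i$ with $1\leq i<r$ reaches both $(L_i,1)$ and $(L_i,-1)$.

There are two ways to lead $u$ onto $L_1$.
\begin{itemize}
\item Apply $Q$. By $(*)$ the colouring remains acyclic, with support $Y^*$, and $u$ now reaches $(L_1,-\eps_0)$.
\item Apply Lemma \ref{lem:link} to $(L_0,\eps_0)$ and $(L_1,-\eps_0)$, with support $Y^*$. Then $u$ shares a component with $w_1$, and so it reaches $(L_1,\eps_0)$.
\end{itemize}
Thus $u$ can be made to reach $(L_1,\eps_1)$ for either sign $\eps_1$. In both cases $v$ still reaches $(K,\delta)$, and each $w_i$ with $1<i<r$ still reaches both pairs on $L_i$.

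Now, for $i=1,\ldots,r-1$ in turn, apply Lemma \ref{lem:link} to $(L_i,\eps_i)$ and $(L_{i+1},\eps_i')$. Here $\eps_i'$ is the sign prescribed by that lemma for a fixed edge between the two lines, and the support consists of $Y^*$ and all switches used so far. If $i+1<r$, then $u$ is joined to $w_{i+1}$, and so it reaches $(L_{i+1},\eps_{i+1})$ with $\eps_{i+1}=-\eps_i'$. The last step joins $u$ to $v$ provided that $\eps_{r-1}'=\delta$. Changing $\eps_1$ changes every later sign, so one of the two choices of $\eps_1$ achieves this.

The switch $Q$, the set $Y^*$, the number $r$ and the choice of $\eps_1$ do not depend on $\ell$. The uses of Lemma \ref{lem:link} contribute at most $rN$ switches, which are $\ell$-spaced from $Y^*$. So Lemma \ref{lem:repair} applies with $q=|Y^*|+rN^2$, starting from the acyclic colouring $\gamma$, or from $\gamma$ with $Q$ applied.

\medskip\noindent\textbf{Case 2:} $a$ is central. Here we use the capping and merging argument of \cite{ELP}. Any two adjacent $a$-lines have the form $g\gen{a}$ and $gt\gen{a}$ with $t\in S$. They are joined by the squares $(ga^n,ga^{n+1},ga^{n+1}t,ga^nt)$, which lie arbitrarily far out in either direction.

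As in the proof of Lemma \ref{lem:repair}, some $s\in S$ is independent of $a$. The orbits of $L\mapsto Ls$ on the $a$-lines are then infinite, so the $a$-lines can be partitioned into pairs $\{L,Ls\}$. Choose a finite union $\Phi$ of these pairs that is connected under adjacency, contains every $a$-line meeting $Y$, and contains a line $K$ disjoint from $Y$. Enlarge $Y$, within the lines of $\Phi$, so that it meets each of them in a non-empty segment.

For each edge of a spanning tree of $\Phi$, reserve two squares joining the corresponding lines, one beyond $Y$ in each direction. For each pair in $\Phi$, choose two \emph{capping} squares joining its lines, one in each direction, beyond $Y$ and all the reserved squares on those lines. There are at most $3|\Phi|$ squares in all. Choosing them one at a time, we can make them $\ell$-spaced from $Y$.

Apply the capping squares. Let $U$ be the set of vertices on the lines of $\Phi$ that lie between the edges removed from colour $a$. Then $Y\subseteq U$ and no edge of colour $a$ leaves $U$, so $U$ is partitioned into cycles of colour $a$. On each line of $\Phi$, the set $U-Y$ consists of a positive and a negative segment. Since $\gamma$ is acyclic, each of the cycles uses an edge of a capping square, and hence contains one of these segments. The two segments on $K$ lie in the same cycle.

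Consider the reserved squares in turn, and apply each one whose two $a$-edges currently lie on different cycles. Each application merges those two cycles. At the end, the vertices of all the positive segments lie on one cycle, and so do those of all the negative segments. Because of $K$ these cycles coincide, so a single cycle covers $U$. It contains $u$ and $v$, and Lemma \ref{lem:repair} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $S$ may now be infinite, and we define colourings and supports exactly as before. Lemma \ref{lem:join} remains true. To see this, choose a finite inverse-closed set $S_0\subseteq S$ such that
\begin{itemize}
\item $S_0$ contains $a$, and both the standard and the current colour of every recoloured edge; and
\item $\gen{S_0}$ contains $Y$ and two independent elements.
\end{itemize}
Then $\gen{S_0}$ is suitable, and $\gamma$ restricts to an acyclic colouring of the subgraph $\Cay(\gen{S_0},S_0)$. Apply Lemma \ref{lem:join} there, leaving all other edges with their standard colour.

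Enumerate $S\times\G\times\G$ as $(a_n,u_n,v_n)$, $n\geq1$. Let $\gamma_0$ be the standard colouring and let $Y_0=\emptyset$. Given an acyclic colouring $\gamma_{n-1}$ with support $Y_{n-1}$, apply Lemma \ref{lem:join} with the support $Y_{n-1}\cup\{u_n,v_n\}$. This gives an acyclic colouring $\gamma_n$ in which a path $P_n$ of colour $a_n$ joins $u_n$ to $v_n$. Let $Y_n$ be a support of $\gamma_n$ that contains $Y_{n-1}\cup V(P_n)$.

Every vertex lies in some $Y_n$, and from then on the colours of the edges incident with it do not change. So every edge has a final colour, and each final colour class is a $2$-valent spanning subgraph. Each path $P_n$ keeps the colour $a_n$, so each class is connected. The classes therefore form a Hamilton decomposition.
\end{proof}

The switches of Section \ref{sec:poly} need not exist in soluble groups. A word is trivial in the free metabelian group on $a$ and $b$ only if the corresponding walk in $\Z^2$ traverses each edge equally often in the two directions, see \cite{DLS}. If the letters alternate between $a^{\pm1}$ and $b^{\pm1}$, then all horizontal steps start at points of the same parity, so no horizontal edge is traversed in both directions. The standard Cayley graph on this group therefore has no cycle whose edges alternate in colour, and the following problem needs a different method.

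\begin{problem}
Is every connected Cayley graph on a finitely generated non-cyclic torsion-free soluble group Hamilton-decomposable?
\end{problem}

\end{document}
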